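# Exact Cut and Flow Sparsifiers for Planar Graphs with Terminals on Few Faces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study vertex sparsifiers that exactly preserve cuts or multicommodity flows in planar networks whose $k$ terminals lie on $f$ faces. For cuts, we construct planar mimicking networks of size $O(f^6 4^f k^2)$, and we show that $\Omega(2^f k^2)$ edges can be necessary when $k\ge 2f$. The worst-case size is therefore $2^{\Theta(f)}k^2$. A bound quadratic in $k$ was previously known only for $f=1$, by Goranci, Henzinger, and Peng. For $f\ge2$ the best bound was $O(f4^fk^4)$, by Krauthgamer and Rika. For flows, we show that the one-face result does not extend: planar networks with six terminals on two faces can require arbitrarily large exact flow sparsifiers.

Our construction carries over to minimum cuts the paths-and-intersections approach that Li, Tan, and Zhang developed for distances.

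## 1 Introduction

Vertex sparsification replaces a large network by a small one that behaves in the same way, as seen from a few designated vertices. Later computations that involve only those vertices can then be run on the small network.

A *network* is an undirected graph $G$ with edge capacities $c(e)\ge0$ and a set $T$ of $k$ *terminals*. Let $\delta(X)$ be the set of edges with exactly one endpoint in $X$. For $\emptyset\ne S\subsetneq T$, let
$$\mathsf{mincut}_G(S)=\min\{c(\delta(X)) : X\cap T=S\}.$$
A network $H$ with the same terminals is a *mimicking network* of $G$ iff $\mathsf{mincut}_H(S)=\mathsf{mincut}_G(S)$ for all $S$. It is an *exact flow sparsifier* iff the same multicommodity demands on $T$ are routable in $G$ and in $H$.

Hagerup, Katajainen, Nishimura, and Ragde [HKNR98] showed that every network has a mimicking network on $2^{2^k}$ vertices. For planar networks, Krauthgamer and Rika [KR13, KR20] reduced this to $O(k4^k)$. Karpov, Pilipczuk, and Zych-Pawlewicz [KPZ17] showed that $\Omega(2^k)$ edges can be necessary.

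Much smaller sparsifiers exist when the terminals lie on few faces. For $f$ faces, Krauthgamer and Rika [KR20] obtained mimicking networks of size $O(f4^fk^4)$. For one face, Goranci, Henzinger, and Peng [GHP20] obtained size $O(k^2)$, which is optimal [KR13], and their sparsifier also preserves all flows. To our knowledge, already for two faces no bound below $O(k^4)$ was known for cuts, and no bound at all was known for flows. This leads to the following question.

> *Do planar networks with terminals on a bounded number of faces have exact cut and flow sparsifiers of size $O(k^2)$?*

### 1.1 Our Results

We answer both parts of the question. For cuts the answer is yes.

**Theorem 1.** *Let $G$ be a plane network whose $k$ terminals lie on $f$ faces. Then $G$ has a planar mimicking network with $O(f^6 4^f k^2)$ vertices and edges, in which the terminals again lie on $f$ faces.*

The quadratic dependence on $k$ and the exponential dependence on $f$ are both necessary, and they multiply.

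**Theorem 2.** *For all $f\ge1$ and $k\ge 2f$, there is a plane network with $k$ terminals on $f$ faces, such that every mimicking network of it, planar or not, has at least $2^{f-5}k^2$ edges.*

For flows the answer is no.

**Theorem 3.** *For every $n$, there is a plane network of treewidth at most $3$, with six terminals on two faces, such that every exact flow sparsifier of it, planar or not, has more than $n$ vertices.*

Krauthgamer and Mosenzon [KM23] proved that general six-terminal networks need unbounded exact flow sparsifiers. Theorem 3 applies their slope argument to a new, planar example. The number of faces in it is optimal by [GHP20]. So is the treewidth, since series-parallel networks have exact flow sparsifiers of size $O(k)$ [AGK14].

Theorem 1 builds on the work of Li, Tan, and Zhang [LTZ25] on distance emulators. They observed that the shortest paths from one terminal come in only $O(f)$ shapes, so different paths can share their intersections. They first build a skeleton in which the paths cross only when they must, and afterwards prove that suitable weights exist.

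Their theorem does not apply to cuts. A dual path in a minimum cut is shortest only among the paths that pass the terminal faces on prescribed sides, and two such paths may cross many times. We keep their plan and implement it differently. We count shapes in a covering space, route all paths by one counting rule, and obtain the capacities from a theorem of de Graaf and Schrijver [GS97].

We do not determine the base of the exponential, which lies between $2$ and $4$. Unlike the sparsifier of [KR20], ours need not be a minor of $G$. We do not analyze running time.

**Related Work.** Chen and Tan [CT25] showed that planar networks have cut sparsifiers of quality $1+\varepsilon$ and near-linear size, and these can be computed in near-linear time [FGM+26]. Exact flow sparsifiers of bounded size exist for quasi-bipartite networks [DKV24]. We borrow several tools. Minimum cuts were split into dual paths in [KR20]. The homology cover is from [EN11], and Claim 5 is a version of a crossing bound in [CEN09]. Half-grids appear in [GHP20, CO20]. Theorem 2 uses the dimension argument of [KR13, KPZ17].

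**Organization.** Section 2 illustrates the construction for two faces. Section 3 builds the graph, and Section 4 sets its capacities and proves Theorem 1. Sections 5 and 6 prove Theorems 2 and 3.

## 2 Technical Overview: the 2-Face Case

Removing the two terminal faces from the sphere leaves an annulus. Every minimum cut is a union of dual paths between boundary points and at most one dual cycle. In total $O(k^2)$ different paths occur. Keeping all their intersections gives the bound $O(k^4)$.

Cut the annulus along a shortest dual path, which we call the *seam*. Suppose the $O(k^2)$ paths crossed the seam at only $O(k)$ places. We would then have a one-face instance with $O(k)$ terminals, which a half-grid of size $O(k^2)$ can represent. In $G$ the paths may cross the seam at $\Theta(k^2)$ places, so we must move them.

**Positions on the seam.** Unroll the annulus into an infinite strip and fix one copy of the seam. The paths from any one boundary point have $O(1)$ shapes. Hence the paths through this copy have only $O(k)$ distinct endpoints. We let each path cross the seam at the position given by *the number of these endpoints that lie to its right*.

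**Capacities.** We split the capacity of $G$ into unit curves, called *wires*. They are chosen so that deforming them never decreases a minimum cut. We then move the wires by the same counting rule as the paths.

Consider a wire and a path that pass together through several copies of the seam. We show that either their order on the seam never changes, or the difference of their positions is monotone. So they cross only if their endpoints force them to, and no minimum cut increases.

For $f$ faces we use $f-1$ seams, and the paths from one boundary point have $O(f2^f)$ shapes.

## 3 The $f$-Face Case: Constructing the Graph

### 3.1 Simplifying the input network

We assume the following properties, which are justified in Appendix A.1.

- **(G1)** $G$ is connected, its capacities are positive even integers, and distinct edge sets have distinct total capacities.
- **(G2)** $G$ is drawn in a surface $\Sigma$, which is a sphere with $f$ *holes*. It meets the boundary $\partial\Sigma$ exactly in $T$, and every hole has a terminal on its boundary.

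Homotopies of arcs always fix their endpoints.

### 3.2 Pieces of minimum cuts

The terminals divide $\partial\Sigma$ into $k$ open arcs, called *gaps*. Fix a point in each gap and call it a *port*. The dual graph $G^*$ has a vertex in each component of $\Sigma\setminus G$, and an edge of length $c(e)$ across each edge $e$ of $G$. We add each port as a leaf, joined by an edge of length $0$ to the vertex of its component. We write $\mathsf{len}$ for total length.

For $X\subseteq V(G)$, let $\partial X$ consist of the edges dual to $\delta(X)$, together with the port edges of the gaps that have exactly one endpoint in $X$. Every vertex other than a port has even degree in $\partial X$.

For each $S$, let $X_S$ be the set attaining $\mathsf{mincut}_G(S)$, which is unique by (G1). Fix a partition of $\partial X_S$ into cycles and port-to-port paths. We call all these cycles and paths, over all $S$, the *pieces*.

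An edge set $Z$ of $G^*$ with all degrees even has a *class* in $H_1(\Sigma;\mathbb F_2)\cong\mathbb F_2^{f-1}$. The class is zero iff $Z=\partial Y$ for some set $Y$ of non-terminals.

**Observation 4.** *If $P$ is a piece and $Z\neq\emptyset$ has even degrees and class zero, then $\mathsf{len}(P\triangle Z)>\mathsf{len}(P)$.*

*Proof.* Let $P\subseteq\partial X_S$ and $Z=\partial Y$. The set $X_S\triangle Y$ defines another cut for $S$, so
$$0<\mathsf{len}(Z\setminus\partial X_S)-\mathsf{len}(Z\cap\partial X_S)\le \mathsf{len}(Z\setminus P)-\mathsf{len}(Z\cap P).$$
The right-hand side equals $\mathsf{len}(P\triangle Z)-\mathsf{len}(P)$. ∎

In particular, the closed pieces have distinct nonzero classes, so there are fewer than $2^{f-1}$ of them.

### 3.3 Seams and the shapes of pieces

Choose one port on each hole. In a shortest-path tree of $G^*$ rooted at the first of them, let $Q_2,\dots,Q_f$ be the paths to the others. Perturb these paths into pairwise disjoint arcs $\tau_2,\dots,\tau_f$ that end in the same gaps, but not at ports. These arcs are the *seams*. Cutting $\Sigma$ along them gives a disc $D$.

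For a curve in $\Sigma$, list its crossings with the seams in order, with their directions. Then cancel adjacent inverse letters, cyclically if the curve is closed. The result is the *word* of the curve. Together with the endpoints, the word determines the homotopy class, and homotopic curves have the same word.

**Claim 5.** *The word of every piece has length at most $f^2$.*

*Proof.* Fix a piece $P$ and an index $j$. A *detour* is a subpath of $P$ that has both ends on $Q_j$, and has no edge or inner vertex on $Q_j$. Close each detour with the subpath of $Q_j$ between its ends. This subpath is no longer than the detour.

If there are $f$ detours, then some nonempty subset of the resulting cycles sums to a set $Z$ of class zero. The set $Z$ consists of the chosen detours and some edges of $Q_j$ whose total length is no larger. This contradicts Observation 4.

Hence $P\cap Q_j$ consists of at most $f$ subpaths. We can perturb $P$ so that it crosses $\tau_j$ at most once along each of them, and nowhere else. Cancellation only removes letters, so the word of $P$ has at most $f$ letters for each seam. ∎

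The next lemma is our counterpart of the bound on critical paths in [LTZ25]. What matters is that it does not depend on $k$.

**Lemma 6.** *For each port $s$, the pieces that start at $s$ have $O(f2^f)$ distinct words.*

*Proof.* We may assume $f\ge2$. Let $\hat\Sigma$ be the cover of $\Sigma$ with deck group $H_1(\Sigma;\mathbb F_2)$, in which a closed curve lifts to a closed curve iff its class is zero. It has $2^{f-1}$ sheets and Euler characteristic $\chi=2^{f-1}(2-f)$. The lifted seams have $\mu=2^f(f-1)$ endpoints, which we call *corners*.

Lift all pieces that start at $s$, beginning at one fixed lift of $s$. We claim that the lift of each such piece $P$ is the unique shortest path between its ends in the lifted dual graph. Take any path with the same ends that is no longer. Let $P'$ be the set of edges that its projection uses an odd number of times. Then $P\triangle P'$ has even degrees and class zero, and $\mathsf{len}(P')\le\mathsf{len}(P)$. Observation 4 gives $P'=P$. The path has no length to spare, so it is the lift of $P$.

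The lifts therefore form a tree. We perturb them into pairwise disjoint arcs without changing their words. Choose a maximal set of $n$ of these arcs whose words are nonempty and pairwise distinct up to inversion. There are at most $2n+1$ words in total.

Cut $\hat\Sigma$ along the $n$ arcs. The result has Euler characteristic $\chi+n$, so at least $\chi+n$ of its components are discs. At most $\mu$ of them contain a corner.

Consider a disc with no corner. If it had only one arc as a side, that arc would have the empty word. If it had two different arcs as its only sides, their words would be equal or inverse. If its only two sides came from the same arc, then $\hat\Sigma$ would have no corners. So the disc has at least three of the $2n$ arc sides.

Thus $\chi+n\le\mu+2n/3$, which gives $n\le3(\mu-\chi)=O(f2^f)$. ∎

### 3.4 The graph structure of the sparsifier

The universal cover of $\Sigma$ consists of copies of $D$, called *tiles*, glued along lifted seams in the pattern of a tree. Adding the ends of this tree turns the cover into a closed disc.

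A lift of an arc, or of a non-contractible closed curve, has two *tips* on the boundary circle of this disc. For an arc they are its endpoints, and for a closed curve they are ends of the tree. The *itinerary* of the lift is the sequence of seams that separate its tips, together with the tiles it must visit on the way. The itinerary spells out the word of the curve.

For a lifted seam $\sigma$, let $E_\sigma$ be the set of tips of all lifted pieces whose itinerary contains $\sigma$. These sets are compatible with deck transformations.

**Observation 7.** *Summing over one lift $\sigma$ of each seam, $\sum_\sigma|E_\sigma|=O(f^32^fk)$.*

*Proof.* A tip in $E_\sigma$ that lifts a port $s$ is determined by $s$ and the word leading from the tip to $\sigma$. This word is a prefix of the word of a piece that starts at $s$. By Claim 5 and Lemma 6, there are $k\cdot O(f2^f)\cdot f^2$ choices. Every other tip is determined by a closed piece, a position in its word, and a direction. This gives at most $2^ff^2$ further choices. ∎

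**Positions.** Let $L$ be a directed lifted curve whose itinerary contains $\sigma$. Its tips split the boundary circle into a left arc and a right arc. Define
$$\rho_\sigma(L)=\#\{\text{points of }E_\sigma\text{ strictly to the right of }L\}+\tfrac12\,\#\{\text{tips of }L\text{ in }E_\sigma\}.$$

Identify $\sigma$ with the interval $[-1,|E_\sigma|+1]$, starting from its end on the right of $L$. The *position* of $L$ on $\sigma$ is the point $\rho_\sigma(L)$. Reversing $L$ reflects the interval and replaces $\rho_\sigma(L)$ by $|E_\sigma|-\rho_\sigma(L)$, so this point does not depend on the direction. We use the same parametrization on all lifts of a seam, so positions descend to $\Sigma$.

If $L$ lifts a piece, then both its tips are in $E_\sigma$, and its position is an integer. The *canonical curve* of a piece has the same endpoints and word as the piece. It crosses every seam at its position, and it follows a chord of $D$ between consecutive crossings.

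**The graph $H$.** The integer points divide each seam into unit intervals, called *slots*. Place a vertex at the middle of each slot. The boundary of $D$ now carries the terminals and two copies of each slot vertex. Number these points $1,\dots,K$ in order along the boundary. By Observation 7, $K=O(f^32^fk)$.

Inside $D$, draw the half-grid with vertices $(i,j)$ for $1\le i\le j\le K$. Two vertices are adjacent iff they differ by one in exactly one coordinate. The vertex $(i,i)$ is placed at boundary point $i$. Finally, glue the seams back together.

The resulting graph $H$ is drawn in $\Sigma$. So it is planar, its terminals lie on $f$ faces, and it has $O(K^2)=O(f^64^fk^2)$ vertices and edges.

## 4 The $f$-Face Case: Setting the Edge Capacities

### 4.1 Decomposing the capacities into wires

Replace each edge $e$ of $G$ by $c(e)$ parallel *unit edges*. A piece $P$ crosses exactly $\mathsf{len}(P)$ of them. A *wire* is a closed walk that avoids $T$, or a walk between terminals with no terminal in its interior.

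A finite family of closed curves in the sphere two-colors its complement, with the color changing at each crossing of a curve. If the curves avoid $T$, we say that the family *separates* $S$ when $S$ receives one color and $T\setminus S$ receives the other. This property is preserved by homotopies that avoid $T$.

The following lemma is a consequence of [GS97]. Its proof is in Appendix A.2.

**Lemma 8.** *The unit edges can be partitioned into wires with the following property. Omit the contractible wires, and replace every other wire by any homotopic curve in $\Sigma$ that meets $\partial\Sigma$ only at its endpoints. Then every family of closed curves that separates $S$ meets the new curves at least $\mathsf{mincut}_G(S)$ times.*

Fix these wires, omit the contractible ones, and direct each remaining wire arbitrarily. Redraw each wire with the same endpoints and word, using chords of $D$. A lifted wire $W$ now crosses each seam $\sigma$ of its itinerary at the point
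$$\rho_\sigma(W)+\tfrac14,$$
that is, slightly to its own left. This point is never an integer, so it lies inside a slot.

Each chord of a redrawn wire thus joins two numbered points $i<j$. Route the chord in $H$ along row $i$ from $(i,i)$ to $(i,j)$, and then along column $j$ to $(j,j)$. **The capacity of an edge of $H$ is the number of times these routes use it.**

### 4.2 Wires and canonical curves cross only when they must

Two chords of a tile *cross* iff their endpoints alternate along its boundary. Two lifted curves are *linked* iff their four tips are distinct and alternate along the boundary circle.

**Lemma 9.** *Let $L$ be a lifted canonical curve and let $W$ be a lifted redrawn wire. If they are linked, then their chords cross in exactly one tile. Otherwise their chords do not cross.*

*Proof.* First suppose that $L$ and $W$ share a tip. Ports are not terminals, so both curves lift closed curves. Their itineraries are periodic and share a ray, so they coincide. Then $W$ is displaced from $L$ by $1/4$ to the same side on every seam, and no chords cross.

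Now suppose that the four tips are distinct. If the itineraries share no tile, the curves are not linked and there is nothing to prove. Otherwise the shared tiles form a finite path $D_0,\dots,D_m$, separated by seams $\sigma_1,\dots,\sigma_m$. If $m=0$, the endpoints of the two chords in $D_0$ have the same cyclic order as the four tips, and we are done.

So let $m\ge1$, and direct both curves from $D_0$ to $D_m$. Define signs $x_0,\dots,x_{m+1}\in\{\pm1\}$ as follows.

- $x_0=+1$ iff the initial tip of $W$ is to the left of $L$.
- For $1\le j\le m$, $x_j=+1$ iff $W$ crosses $\sigma_j$ to the left of $L$.
- $x_{m+1}=+1$ iff the final tip of $W$ is to the left of $L$.

The chords cross in $D_j$ iff $x_j\ne x_{j+1}$. The curves are linked iff $x_0\ne x_{m+1}$.

Let $A$ be the closed arc of the boundary circle between the two initial tips, on the $D_0$ side of $\sigma_1$. Let $B$ be the closed arc between the two final tips, on the $D_m$ side of $\sigma_m$. Let $a_j$ and $b_j$ count the points of $E_{\sigma_j}$ in $A$ and in $B$, where the endpoints of these arcs have weight $1/2$. By the definition of positions,
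$$x_j=\operatorname{sign}\big(x_0a_j+x_{m+1}b_j+\varepsilon\big)\qquad(1\le j\le m),$$
where $\varepsilon=\pm\frac14$ does not depend on $j$.

**Case 1: $x_0=x_{m+1}$.** Both tips of $L$ lie in $E_{\sigma_j}$, so $a_j+b_j\ge1$. Hence $x_j=x_0$ for all $j$, and no chords cross.

**Case 2: $x_0\neq x_{m+1}$.** A lifted piece that has a tip in $A$ and passes $\sigma_{j+1}$ must also pass $\sigma_j$. So $A\cap E_{\sigma_{j+1}}\subseteq A\cap E_{\sigma_j}$, and $a_j$ is non-increasing in $j$. Symmetrically, $b_j$ is non-decreasing. Therefore $x_0x_j=\operatorname{sign}(a_j-b_j+x_0\varepsilon)$ is non-increasing in $j$. The sequence $x_0,\dots,x_{m+1}$ thus changes sign exactly once. ∎

**Corollary 10.** *For every piece $P$, the chords of its canonical curve cross the chords of the redrawn wires at most $\mathsf{len}(P)$ times in total.*

*Proof.* Fix a lift of $P$. Redrawing does not change tips. Every lifted wire linked with this lift meets it in the original drawing, and by Lemma 9 crosses it exactly once in the new drawing. No other lifted wire crosses it in the new drawing. The original drawing has at most $\mathsf{len}(P)$ crossings on $P$, which proves the claim when $P$ is a path. When $P$ is closed, we make the same count modulo the deck translation along its lift. This translation acts freely on the linked wires. ∎

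### 4.3 Completing the proof of Theorem 1

Fix $\emptyset\ne S\subsetneq T$.

**No cut decreases.** Let $X\subseteq V(H)$ satisfy $X\cap T=S$. The boundary of a small neighborhood of $H[X]$ in the sphere is a family of closed curves that separates $S$. It crosses each edge of $\delta(X)$ once, and no other edge. So it meets the routed wires exactly $c(\delta(X))$ times. The routed wires are homotopic to the original wires, so Lemma 8 gives $c(\delta(X))\ge\mathsf{mincut}_G(S)$.

**No cut increases.** Take a chord of the canonical curve of a piece of $\partial X_S$. The numbered points on one of its two sides form an interval $I\subseteq\{1,\dots,K\}$. Let $F_I$ be the set of half-grid edges that leave $\{(i,j):i,j\in I\}$.

The route of a wire chord $ij$ uses one edge of $F_I$ if exactly one of $i,j$ lies in $I$, and it uses none otherwise. So $c(F_I)$ equals the number of wire chords that cross our chord. Let $F$ be the union of the sets $F_I$, over all chords of all pieces of $\partial X_S$. By Corollary 10,
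$$c(F)\le\mathsf{len}(\partial X_S)=\mathsf{mincut}_G(S).$$

It remains to show that every path $R$ of $H$ from $S$ to $T\setminus S$ uses an edge of $F$. We may assume that $R$ has no inner terminal. As an arc in $\Sigma$, it has odd intersection number with $\partial X_S$. By homotopy invariance, it also has odd intersection number with the canonical curves of the pieces of $\partial X_S$.

Split $R$ into half-grid paths between numbered points. Then one of these paths has its two ends on different sides of one of the canonical chords. That path uses an edge of the corresponding set $F_I$.

Hence $\mathsf{mincut}_H(S)=\mathsf{mincut}_G(S)$. ∎

## 5 The Lower Bound for Cuts

We prove Theorem 2 by building a network in which many minimum cuts are unique and pairwise edge-disjoint. Let $h=f-1$ and $m=\lfloor(k-h)/2\rfloor$, so $m\ge k/4$. Let $C=5(h+1)$.

**The curves.** For $a,b\in\{1,\dots,m\}$ and $x\in\{\pm1\}^h$, let $y_{a,b,x}:[0,h+1]\to\mathbb R$ minimize
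$$E_x(y)=\int_0^{h+1}y'(t)^2\,dt+C\sum_{j=1}^h\big(y(j)-x_j\big)^2$$
subject to $y(0)=a/m$ and $y(h+1)=b/m$. By strict convexity the minimizer is unique, and it is linear between consecutive integers.

The piecewise linear function with $y(j)=x_j$ has energy at most $4(h+1)$. Hence the minimizer satisfies $|y(j)-x_j|<1$, and so $\operatorname{sign}y(j)=x_j$. Optimality then gives
$$y(j-1)-2y(j)+y(j+1)=C\big(y(j)-\operatorname{sign}y(j)\big)\qquad(1\le j\le h).$$
Any two consecutive values therefore determine the whole curve. In particular, no two of the $m^22^h$ curves share a segment.

**The network.** Draw all the curves in the rectangle $[0,h+1]\times[-2,2]$. Place a vertex at every crossing, and at every point of a curve with integer abscissa. Give an edge over $[t_1,t_2]$ the length
$$\int_{t_1}^{t_2}y'(t)^2\,dt+\Lambda(t_2-t_1),$$
where $\Lambda$ is a large number. If $t_2=j\in\{1,\dots,h\}$, add $C(|y(j)|-1)^2$ to this length. A left-to-right path $y$ whose signs at $1,\dots,h$ are $x$ then has length $E_x(y)+\Lambda(h+1)$.

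Let $G$ be the dual network. Its vertices are the regions of the rectangle, and its capacities are these lengths. The terminals are the $2m$ regions along the boundary of the rectangle and the $h$ regions containing the points $(j,0)$. Any two of these regions are separated by some curve, so they are distinct. They lie on at most $h+1=f$ faces of $G$. If $2m+h<k$, add one isolated terminal in the outer face.

**The minimum cuts.** Let $S_{a,b,x}$ be the set of terminals above $y_{a,b,x}$. Any cut for this set is dual to an edge set whose only odd-degree vertices are the two endpoints of $y_{a,b,x}$.

If this edge set is not a single left-to-right path, its total horizontal extent exceeds $h+1$ by at least the smallest extent of an edge. For large $\Lambda$ it is then not a minimum cut. If it is a left-to-right path, its signs must be $x$. So $y_{a,b,x}$ is the unique minimum cut for $S_{a,b,x}$.

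These cuts are edge-disjoint, and they remain minimum under small changes of the capacities. Hence, as the capacities vary, the vector $(\mathsf{mincut}_G(S_{a,b,x}))_{a,b,x}$ ranges over a set that contains a nonempty open subset of $\mathbb R^{m^22^h}$.

On the other hand, up to isolated non-terminals there are finitely many graphs with fewer than $m^22^h$ edges. For each of them this vector is a piecewise linear function of the capacities. Together they cover only finitely many proper subspaces. So some choice of capacities for $G$ requires at least $m^22^h\ge2^{f-5}k^2$ edges. ∎

## 6 The Lower Bound for Flows

**The network.** For $N\ge1$, let $M=N+1$. The network $G_N$ has vertices $0,1,\dots,3N+4$ and two kinds of edges:

- *long edges* $(i,i+3)$ of capacity $M$, for $0\le i\le3N+1$;
- *short edges* $(i,i+1)$ of capacity $1$, for $2\le i\le3N+1$.

The long edges form three paths, one for each residue $r$ modulo $3$. Let $s_r$ and $t_r$ be the smallest and the largest vertex of path $r$. These six vertices are the terminals.

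Draw vertex $i$ at radius $i+1$ and angle $2\pi i/3$. Draw the long edges along rays and the short edges along a spiral. This drawing is planar, with all $s_r$ on the inner face and all $t_r$ on the outer face. Every edge joins vertices at most $3$ apart, so the treewidth is at most $3$.

**The demands.** Let $\mathcal D(x,y)$ request

- $M-x$ units between $s_0$ and $t_0$, and between $s_1$ and $t_1$;
- $M-x+y$ units between $s_2$ and $t_2$;
- $x$ units between $s_r$ and $t_{r-1}$, for each $r$ modulo $3$.

Let $\Pi$ be the convex polygon of all $(x,y)$ for which $\mathcal D(x,y)$ is nonnegative and routable in $G_N$.

**Claim 11.** *$\Pi$ contains $(0,1)$ and $(N,-1)$. Every point of $\Pi$ satisfies $4x+Ny\le3N$.*

*Proof.* For $(0,1)$, saturate the three long paths and the spiral.

For $(N,-1)$, send one unit for each short edge $(i,i+1)$. It follows a long path from its source up to $i+1$, steps back to $i$, and follows the other long path to its sink. This sends $N$ units from each $s_r$ to $t_{r-1}$. At each inner vertex of a long path, one unit leaves the path and one unit joins it. The load is $N$ on paths $0$ and $1$, and it is $N+1$ on path $2$. This leaves room for the remaining demands, which are $1$, $1$ and $0$.

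For the inequality, count the edges on flow paths. The pairs $(s_0,t_0)$, $(s_1,t_1)$ and $(s_2,t_2)$ need at least $N+1$, $N+1$ and $N$ edges. For each $r$ we have $t_{r-1}-s_r=3N+2$. Covering this difference takes at least $N+1$ edges. Every edge changes parity, so it takes at least $N+2$. Comparing with the total capacity gives
$$(M-x)(3N+2)+Ny+3x(N+2)\le M(3N+2)+3N,$$
which is the stated inequality. ∎

*Proof of Theorem 3.* For $y\in[-1,1]$, let $\varphi(y)=\max\{x:(x,y)\in\Pi\}$. By Claim 11, $\varphi(-1)\ge N$ and $\varphi(1)\le N/2$. So some linear segment of $\varphi$ has slope at most $-N/4$.

Let $H$ be a network on at most $n$ vertices. By LP duality [Iri71, OK71], a nonnegative demand $\mathcal D$ is routable in $H$ iff every pseudometric $d$ on $V(H)$ satisfies
$$\sum_{s,t}\mathcal D(s,t)\,d(s,t)\le\sum_{uv\in E(H)}c(uv)\,d(u,v).$$
It suffices to check the finitely many extreme rays of the cone of pseudometrics.

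Substitute $\mathcal D(x,y)$ into these inequalities and into the nonnegativity constraints. The coefficients of $x$ and $y$ depend neither on the capacities nor on $N$. So if $H$ is an exact flow sparsifier of $G_N$, the slopes of $\varphi$ belong to a finite set that depends only on $n$. This is impossible for large $N$. ∎

## Appendix A: Missing Proofs

### A.1 Justification of (G1) and (G2)

Connect the components of $G$ by edges of capacity zero. This does not split any face. Approximate the capacities by positive rationals with distinct subset sums. After scaling, each approximation satisfies (G1).

Suppose Theorem 1 holds for all these approximations, and scale the resulting networks back. Their sizes are bounded, so along a subsequence they have the same underlying plane graph. We may cap their capacities at one more than the total capacity of $G$. A further subsequence then converges. Minimum cuts are continuous in the capacities, so the limit is a mimicking network of $G$.

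For (G2), assign each terminal to one of the $f$ faces that contain it, and ignore any face that receives no terminal. In each remaining face, draw a closed disc that touches $G$ exactly at the assigned terminals. Remove the interiors of these discs.

### A.2 Proof of Lemma 8

For closed curves $C$ and $\gamma$ on a surface, let $\mathsf{mincr}(C,\gamma)$ be the minimum number of intersections between curves freely homotopic to them. For an embedded graph $J$, let $\mathsf{mincr}(J,\gamma)$ be the minimum number of intersections of $J$ with a curve that is freely homotopic to $\gamma$ and avoids the vertices. Intersections are counted with multiplicity.

**Theorem 12** (de Graaf and Schrijver [GS97]; see also [Sch91]). *Let $J$ be a graph with all degrees even, embedded on a closed orientable surface. Its edges can be partitioned into closed walks $C_1,\dots,C_r$ such that, for every closed curve $\gamma$,*
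$$\mathsf{mincr}(J,\gamma)=\sum_{i}\mathsf{mincr}(C_i,\gamma).$$

Subdivide the unit edges that join two terminals. Remove a small open disc around each terminal from the sphere, and call what remains the *front*. Glue the front to a mirror copy of itself along the $k$ circles. This gives a closed orientable surface.

The unit edges and their mirror images form a graph $J$ on this surface. All its degrees are even by (G1). Apply Theorem 12 to $J$. The parts of the walks $C_i$ that lie in the front are our wires.

Now replace the wires as in Lemma 8, and let $\Gamma$ be a family of closed curves that separates $S$. We may take the small discs to be disjoint from $\Gamma$, so that $\Gamma$ lies in the interior of the front.

In each $C_i$, substitute the new curves for the old wires, joining endpoints along the small circles where necessary. Shrink each omitted wire into a small circle, or to a point off $\Gamma$. The resulting closed curve is freely homotopic to $C_i$, and it meets $\Gamma$ only along new curves. By Theorem 12, the new curves therefore meet $\Gamma$ at least $\sum_{\gamma\in\Gamma}\mathsf{mincr}(J,\gamma)$ times.

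For each $\gamma\in\Gamma$, take a curve that attains $\mathsf{mincr}(J,\gamma)$, and fold the mirror copy onto the front. Folding is a retraction, so the folded curve is homotopic to $\gamma$ within the front. It meets the unit edges $\mathsf{mincr}(J,\gamma)$ times.

The folded curves thus separate $S$. So every path from $S$ to $T\setminus S$ contains a unit edge that they meet. Hence $\sum_{\gamma\in\Gamma}\mathsf{mincr}(J,\gamma)\ge\mathsf{mincut}_G(S)$. ∎
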